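\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{parskip}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathsf{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Lis}{\mathcal{L}\mathrm{is}}
\newcommand{\MR}{\mathcal{MR}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\re}{\operatorname{Re}}

\title[A short proof of maximal $L_q$-regularity]{A short proof of maximal $L_q$-regularity for nonlocal parabolic equations in higher order Bessel potential spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

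\begin{document}

\begin{abstract}
We give a short proof of the theorem of Roidos and Shao on maximal $L_q$-regularity of fractional parabolic equations with a variable coefficient in Bessel potential spaces of nonnegative order. The proof uses no localization, no commutator estimates and no $R$-boundedness. It also removes the assumption on the coefficient at infinity.
\end{abstract}

\maketitle

\section{Introduction}

Fractional powers of elliptic operators describe diffusion by jumps over long distances. When the rate of the jumps depends on the position or on the solution, as for the fractional porous medium equation, a variable coefficient appears in front of the nonlocal term. Maximal $L_q$-regularity reduces the local theory of such nonlinear equations, and of systems of them, to a linear estimate.

The linear problem studied in this article is
\begin{equation}\label{eq:main}
\left\{\begin{aligned}
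\partial_t u+w\sL^\sigma u&=f &&\text{on}&&\M\times(0,T);\\
u(0)&=u_0 &&\text{on}&&\M,
\end{aligned}\right.
\end{equation}
where $0<\sigma<1$ and $T<\infty$. Here $(\M,g)$ is a smooth closed Riemannian manifold or the Euclidean space $\R^n$, the unknown is a section of a complexified tensor bundle $V=T\M^{\otimes i}\otimes T^*\M^{\otimes j}$, and
$$
\sL u=\nabla^*(\fa\nabla u),\qquad \fa\in BC^\infty(\M),\quad \inf\fa>0,
$$
with $\nabla$ the Levi-Civita connection. Roidos and Shao \cite[Theorem~5.6]{RS} proved the maximal regularity property
\begin{equation}\label{eq:claim}
w\sL^\sigma\in\MR_q\big(H^{s+2\sigma}_p(\M,V),H^s_p(\M,V)\big),\qquad 1<p,q<\infty,
\end{equation}
whenever $w\in BC^r(\M)$, $\inf w>0$ and $0\le s<r$. For $\M=\R^n$ they also assume that $w$ has a limit at infinity. The notation is explained in Section~\ref{sec:prelim}.

Their proof builds on \cite{RS1} and freezes the coefficient. It establishes $R$-sectoriality of the frozen operators, localizes $w$ in H\"older norms, estimates the commutators of fractional powers with cut-off functions, and assembles left and right inverses from the local resolvents. This covers $s<1$. Larger $s$ is reached by estimating $[\nabla,\sL^\sigma]$ and differentiating the equation. Localization and $R$-bounds also underlie the later work of Abels and Grubb \cite{AG} on Dirichlet problems.

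Our proof of \eqref{eq:claim} never freezes or differentiates $w$. It has three steps.
\begin{enumerate}
\item[(a)] With respect to the measure $w^{-1}d\mu_g$, the operator $B=w\sL^\sigma$ is self-adjoint and its semigroup contracts $L_1$.
\item[(b)] These two properties and the contraction mapping principle give a weak type $(1,1)$ bound for the map $f\mapsto\partial_tu$. This settles the case $s=0$, $q=p$.
\item[(c)] The same map commutes with $(1+B)^{-1}$, so it is bounded on the domains of the powers of $B$. One interpolation gives every admissible $s$.
\end{enumerate}
The regularity of $w$ enters only in (c), where $w$ and $1/w$ have to be pointwise multipliers of $H^s_p$. Thus no condition at infinity is needed, and $w$ may be merely measurable when $s=0$. We use no result of \cite{RS} or \cite{RS1}. The facts we quote are classical. They concern function spaces, interpolation, general semigroups and the differential operator $\sL$.

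Each step has predecessors. Step (a) is the time change familiar from symmetric Markov processes \cite[Section~6.2]{FOT}, and (c) is in the spirit of the scales of \cite[Chapter~V]{Ama95}. For scalar functions, maximal regularity in $L_p$ would follow from (a) and Lamberton's theorem \cite{Lam}, of which Egert, Giesselmann and Hoffmann \cite{EGH} recently gave an elementary proof for real semigroups. Step (b) is a direct argument that covers tensors as well. Its idea, to replace the Calder\'on--Zygmund decomposition by an obstacle problem, is due to Ouyang, Spector and Stockdale \cite{OSS}, who treated Riesz transforms. Abstract versions were given by Chen, Jiang, Li and Li \cite{CJLL} and, with fixed point constructions, by Ouhabaz \cite{Ouh} and, for vector-valued functions, by He \cite{He}. The underlying $L_1$-estimate goes back to Br\'ezis and Strauss \cite{BS}; see also \cite{BSD}. We claim no novelty for this decomposition. We apply a penalized form of it to $\partial_t+B$ and match the penalty with the step of a difference quotient, so that the obstacle problem itself never has to be solved.

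Section~\ref{sec:prelim} lists the tools. Steps (a), (b) and (c) occupy Sections~\ref{sec:frac}, \ref{sec:weak} and \ref{sec:MR}, and the main result is Theorem~\ref{thm:main}. Section~\ref{sec:appl} records its consequence for quasilinear equations.

\textbf{Notations:} We write $\cL(X,Y)$ for the bounded operators from $X$ to $Y$, and $\Lis(X,Y)$ for the isomorphisms among them. Banach spaces with equivalent norms are identified. The Riemannian measure is $\mu_g$, and $(\cdot|\cdot)$ and $|\cdot|$ are the Hermitian product and norm on the fibres. Throughout, $1<p,q<\infty$ and $J=(0,T)$ with $T<\infty$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Function spaces}

We abbreviate $L_p=L_p(\M,V)$ and $H^s_p=H^s_p(\M,V)$. For integer $s\ge0$, the Bessel potential space $H^s_p$ is the Sobolev space defined by $\nabla$, and the other orders are obtained by complex interpolation. The smooth compactly supported sections $C_0^\infty$ are dense in each $H^s_p$. The space $BC^r(\M)$ consists of the functions with bounded continuous derivatives up to order $r$ if $r$ is an integer, and is the H\"older space otherwise. We need two standard facts, see \cite[Corollary~7.2 and Theorem~9.2]{Ama13}.

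\begin{prop}\label{prop:spaces}
{\em (i)} $[L_p,H^s_p]_\theta=H^{\theta s}_p$ for $s>0$ and $0<\theta<1$.

{\em (ii)} If $0\le s<r$, multiplication by a function in $BC^r(\M)$ is bounded on $H^s_p$.
\end{prop}

\subsection{Functional analytic tools}

Let $X_1$ be a Banach space that is continuously and densely embedded in a Banach space $X_0$, and let $\cA\in\cL(X_1,X_0)$. Put
$$
\mathbb{E}_q(J)=L_q(J,X_1)\cap H^1_q(J,X_0),\qquad X_{1/q,q}=(X_0,X_1)_{1-1/q,q}.
$$
We write $\cA\in\MR_q(X_1,X_0)$ if $-\cA$ generates a strongly continuous analytic semigroup on $X_0$ and, for every $T<\infty$, the map $u\mapsto(\partial_tu+\cA u,u(0))$ belongs to $\Lis(\mathbb{E}_q(J),L_q(J,X_0)\times X_{1/q,q})$.

In any Banach space it suffices to check this for one exponent and zero initial value. See \cite{Dore} or \cite[Section~17.2]{HNVW}, and \cite[Section~III.4.10]{Ama95} for the initial values.

\begin{theorem}\label{thm:Dore}
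Let $\cA$ be closed as an operator in $X_0$. Suppose that for some $p\in(1,\infty)$, every $T<\infty$ and every $f\in L_p(J,X_0)$, the problem $\partial_tu+\cA u=f$, $u(0)=0$ has a unique solution in $\mathbb{E}_p(J)$. Then $\cA\in\MR_q(X_1,X_0)$ for all $q\in(1,\infty)$.
\end{theorem}

For a measure $\nu$ on $\M$, an operator $\cA$ in $L_p(\nu)$ is \emph{accretive} if
$$
\re\int_\M(\cA u|u)\,|u|^{p-2}\,d\nu\ge0,\qquad u\in\dom(\cA).
$$
Let $\cA$ be densely defined. By the Lumer--Phillips theorem, $-\cA$ generates a contraction semigroup if and only if $\cA$ is accretive and $\lambda+\cA$ is onto for some $\lambda>0$. If moreover $p=2$ and $\cA$ is symmetric, then $\cA$ is self-adjoint and nonnegative.

Operators on the spaces $L_p$, $1<p<\infty$, are \emph{consistent} if they agree on the intersections of these spaces. By the exponential formula and the Laplace transform, contraction semigroups are consistent if and only if their resolvents are consistent for all $\lambda>0$.

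\section{The fractional powers of $\sL$}\label{sec:frac}

We regard $\sL$ as an operator in $L_p$ with domain $H^2_p$. It is uniformly elliptic, with smooth coefficients and principal symbol $\fa|\xi|^2\,\mathrm{id}$. Hence the following two classical results apply.
\begin{enumerate}
\item[(E1)] For some $c>0$, the operator $\Lambda=c+\sL$ is invertible and sectorial and has bounded imaginary powers in $L_p$ \cite[Sections~9 and~10]{AHS}.
\item[(E2)] If $u\in H^2_p$ and $\sL u\in H^k_p$ with $k\in\N$, then $u\in H^{k+2}_p$; cf.\ \cite[Theorem~1.30]{Ama17}.
\end{enumerate}

\begin{prop}\label{prop:frac}
{\em (i)} The operator $-\sL^\sigma$ generates consistent contraction semigroups on $L_p$, $1<p<\infty$, and is self-adjoint in $L_2$.

{\em (ii)} $\dom(\sL^\sigma)=H^{2\sigma}_p$, and $1+\sL^\sigma\in\Lis(H^{s+2\sigma}_p,H^s_p)$ for all $s\ge0$.
\end{prop}

\begin{proof}
(i) For $u\in C_0^\infty$ and $\delta>0$ put $\rho=(|u|^2+\delta)^{1/2}$. Then $\rho\nabla\rho=\re(\nabla u|u)$, so $|\nabla\rho|\le|\nabla u|$ and
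$$
\re\int_\M(\sL u|u)\,\rho^{p-2}\,d\mu_g=\int_\M\fa\,\rho^{p-2}\big(|\nabla u|^2+(p-2)|\nabla\rho|^2\big)\,d\mu_g\ge0.
$$
Letting $\delta\to0$ and using density, we see that $\sL$ is accretive. By (E1), $-\sL$ generates a contraction semigroup on $L_p$, which is self-adjoint for $p=2$. If $f\in C_0^\infty$ and $\lambda>0$, then by (E2) and Sobolev's embedding, the section $(\lambda+\sL)^{-1}f$ computed in $L_p$ lies in $H^2_{\tilde p}$ for all $\tilde p\in[p,\infty)$. So the semigroups are consistent. These properties pass to
$$
e^{-t\sL^\sigma}=\int_0^\infty e^{-\tau\sL}\,\eta_t(d\tau),
$$
where $\eta_t$ is a probability measure depending only on $t$ and $\sigma$ \cite[Section~IX.11]{Yos}.

(ii) By (E2), $\dom(\Lambda^k)=H^{2k}_p$ for $k\in\N$. For an operator with bounded imaginary powers, $\dom(\Lambda^{\theta k})=[L_p,\dom(\Lambda^k)]_\theta$ \cite[Theorem~1.15.3]{Tri}. Hence $\dom(\Lambda^{s/2})=H^s_p$ for all $s\ge0$. Also $\dom(\sL^\sigma)=\dom(\Lambda^\sigma)=H^{2\sigma}_p$ by \cite[Lemma~2.3.5]{Tan}. Since functions of $\sL$ commute, on $H^s_p$ we have
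$$
(1+\sL^\sigma)^{-1}=\Lambda^{-s/2}(1+\sL^\sigma)^{-1}\Lambda^{s/2}.
$$
This is a composition of isomorphisms $H^s_p\to L_p\to H^{2\sigma}_p\to H^{s+2\sigma}_p$.
\end{proof}

The isomorphism $\Lambda^{s/2}$ intertwines the realizations of $\sL$ in $H^s_p$ and in $L_p$. So the restriction of $\sL^\sigma$ to $H^{s+2\sigma}_p$ is also the fractional power of the $H^s_p$-realization, which is the operator used in \cite{RS}.

From now on $w$ is a measurable function with
\begin{equation}\label{eq:w}
0<c_0\le w\le c_1<\infty,
\end{equation}
and we set
$$
B=w\sL^\sigma,\qquad \dom(B)=H^{2\sigma}_p,\qquad d\nu=w^{-1}d\mu_g.
$$
The space $L_p(\nu)$ is $L_p$ with an equivalent norm.

\begin{prop}\label{prop:B}
The operator $-B$ generates consistent contraction semigroups on $L_p(\nu)$, $1<p<\infty$, and $B$ is self-adjoint and nonnegative in $L_2(\nu)$. Moreover,
\begin{equation}\label{eq:L1}
\|e^{-tB}u\|_{L_1(\nu)}\le\|u\|_{L_1(\nu)},\qquad u\in L_1\cap L_2,\quad t\ge0.
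\end{equation}
\end{prop}

\begin{proof}
We have $(Bu|v)\,d\nu=(\sL^\sigma u|v)\,d\mu_g$. By Proposition~\ref{prop:frac}, $B$ is therefore accretive in $L_p(\nu)$ and symmetric in $L_2(\nu)$. Given $\lambda>0$, put $\kappa=\lambda/c_0$ and write
$$
\lambda+B=w\big[(\kappa+\sL^\sigma)-(\kappa-\lambda/w)\big].
$$
Here $0\le\kappa-\lambda/w\le\kappa-\lambda/c_1$, while $(\kappa+\sL^\sigma)^{-1}$ has norm at most $1/\kappa$ in $L_p$. So the bracket is inverted by a Neumann series whose terms are consistent. The Lumer--Phillips theorem gives the first assertions. For \eqref{eq:L1}, let $p\downarrow1$ in $\int|e^{-tB}u|^p\,d\nu\le\int|u|^p\,d\nu$, using Fatou's lemma on the left and dominated convergence on the right.
\end{proof}

\section{A weak type estimate}\label{sec:weak}

Equip $Q=J\times\M$ with the measure $dt\,d\nu$. We denote the measure of $E\subset Q$ by $|E|$, and the norm of $L_p(Q)=L_p(J,L_p(\nu))$ by $\|\cdot\|_p$. Functions on $Q$ are extended by zero to $t<0$. Put
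$$
Gf(t)=\int_0^te^{-(t-\tau)B}f(\tau)\,d\tau,\qquad Sf=\partial_tGf.
$$

The case $p=2$ is well known \cite{dS}. If $B$ is replaced by a number $b\ge0$, then $S$ is a convolution in time with a real kernel and with Fourier multiplier $i\xi/(i\xi+b)$, whose modulus is at most $1$. By the spectral theorem it follows that, for $f\in L_2(Q)$, the function $u=Gf$ lies in $H^1_2(J,L_2)\cap L_2(J,H^{2\sigma}_2)$ and is the unique solution there of $\partial_tu+Bu=f$, $u(0)=0$. It also follows that
\begin{equation}\label{eq:L2}
\|Sf\|_2\le\|f\|_2\qquad\text{and}\qquad S^*=RSR,\quad\text{where } Rf(t)=f(T-t).
\end{equation}

\begin{lem}\label{lem:dec}
Let $f\in L_1(Q)\cap L_2(Q)$ and $\lambda,h>0$. There are $v,\phi\in L_1(Q)\cap L_2(Q)$ such that
$$
Gf=G\phi+hv,\qquad |\phi|=\min\{|v|,\lambda\},\qquad \|\phi\|_1\le\|f\|_1.
$$
\end{lem}

\begin{proof}
In each fibre of $V$, let $\Pi$ be the nearest point projection onto the closed ball of radius $\lambda$ about $0$. Then $|\Pi z|=\min\{|z|,\lambda\}$ and $|z-\Pi z|=|z|-|\Pi z|$. As for any projection onto a closed convex set in a Hilbert space, the map $z\mapsto z-\Pi z$ is $1$-Lipschitz. By Proposition~\ref{prop:B}, the operator
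$$
K\psi(t)=\frac1h\int_0^te^{-(t-\tau)/h}e^{-(t-\tau)B}\psi(\tau)\,d\tau
$$
satisfies $\|K\psi\|_j\le(1-e^{-T/h})\|\psi\|_j$ for $j=1,2$ and $\psi\in L_1(Q)\cap L_2(Q)$. So the contraction mapping principle gives $v\in L_1(Q)\cap L_2(Q)$ with
$$
v=K(f+v-\Pi v).
$$
Put $\phi=\Pi v$. Then
$$
\|v\|_1\le\|f\|_1+\|v-\Pi v\|_1=\|f\|_1+\|v\|_1-\|\phi\|_1,
$$
that is, $\|\phi\|_1\le\|f\|_1$. Finally, $u=hK\psi$ solves $\partial_tu+Bu+u/h=\psi$, $u(0)=0$. For $\psi=f+v-\phi$ we have $u=hv$, and the equation becomes $\partial_tu+Bu=f-\phi$. Hence $hv=G(f-\phi)$.
\end{proof}

\begin{prop}\label{prop:weak}
For $f\in L_1(Q)\cap L_2(Q)$ and $\lambda>0$,
$$
\big|\{|Sf|>3\lambda\}\big|\le\frac{3}{\lambda}\|f\|_1.
$$
\end{prop}

\begin{proof}
For $h>0$ and $\psi\in L_2(Q)$ let
$$
S_h\psi(t)=\frac{G\psi(t)-G\psi(t-h)}{h}=\frac1h\int_{t-h}^tS\psi(\tau)\,d\tau.
$$
By \eqref{eq:L2}, $\|S_h\psi\|_2\le\|\psi\|_2$, and $S_h\psi\to S\psi$ in $L_2(Q)$ as $h\to0$. With $v$ and $\phi$ from Lemma~\ref{lem:dec},
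$$
S_hf(t)=S_h\phi(t)+v(t)-v(t-h).
$$
If the left side has norm greater than $3\lambda$, one of the three terms on the right has norm greater than $\lambda$. Since $|\phi|=\lambda$ on $\{|v|>\lambda\}$ and $|\phi|\le\lambda$ everywhere,
$$
\big|\{|S_hf|>3\lambda\}\big|\le\frac{\|\phi\|_2^2}{\lambda^2}+2\big|\{|v|>\lambda\}\big|\le\frac{3}{\lambda}\|\phi\|_1\le\frac3\lambda\|f\|_1.
$$
Now let $h\to0$ along a sequence for which $S_hf\to Sf$ almost everywhere, and apply Fatou's lemma.
\end{proof}

\begin{prop}\label{prop:Lp}
For every $p\in(1,\infty)$, the operator $S$ is bounded on $L_p(Q)$. For $f\in L_p(Q)$, the function $u=Gf$ is the unique solution of $\partial_tu+Bu=f$, $u(0)=0$ in $H^1_p(J,L_p)\cap L_p(J,H^{2\sigma}_p)$.
\end{prop}

\begin{proof}
Let first $f\in L_p(Q)\cap L_2(Q)$. For $1<p\le2$, the bound $\|Sf\|_p\le C_p\|f\|_p$ follows from Proposition~\ref{prop:weak} and \eqref{eq:L2} by the Marcinkiewicz theorem. (Its proof only splits $f$ according to the size of $|f|$, so it applies to sections.) For $p>2$ the bound follows by duality, since $S^*=RSR$. As $G$ is bounded on $L_p(Q)$, density shows that $u=Gf\in H^1_p(J,L_p)$, with the same bound, for every $f\in L_p(Q)$.

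Like every mild solution, $u$ satisfies $u(t)+B\int_0^tu\,d\tau=\int_0^tf\,d\tau$. Since $B$ is closed, differentiation gives $u(t)\in\dom(B)$ and $Bu=f-\partial_tu$ for almost all $t$. Thus $u\in L_p(J,H^{2\sigma}_p)$. Uniqueness follows from the variation of constants formula.
\end{proof}

\section{$L_q$-Maximal regularity}\label{sec:MR}

Let $s\ge0$, and suppose in addition to \eqref{eq:w} that
\begin{equation}\label{eq:mult}
\text{multiplication by $w$ and by $1/w$ is bounded on $H^s_p$.}
\end{equation}
By interpolation with $L_p$, the same then holds on $H^\alpha_p$ for $0\le\alpha\le s$.

\begin{lem}\label{lem:iso}
$1+B\in\Lis(H^{\alpha+2\sigma}_p,H^\alpha_p)$ for $0\le\alpha\le s$.
\end{lem}

\begin{proof}
The operator is bounded by Proposition~\ref{prop:frac} and injective by Proposition~\ref{prop:B}. Given $f\in H^\alpha_p$, let $u=(1+B)^{-1}f\in H^{2\sigma}_p$. Then
$$
(1+\sL^\sigma)u=u+w^{-1}(f-u).
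$$
If $u\in H^\beta_p$ for some $\beta\in[0,\alpha]$, the right side lies in $H^\beta_p$, and so $u\in H^{\beta+2\sigma}_p$ by Proposition~\ref{prop:frac}. Starting from $\beta=0$, we obtain $u\in H^{\alpha+2\sigma}_p$ after finitely many steps.
\end{proof}

\begin{theorem}\label{thm:main}
Let $p,q\in(1,\infty)$ and $s\ge0$, and let $w$ satisfy \eqref{eq:w} and \eqref{eq:mult}. Then
$$
w\sL^\sigma\in\MR_q\big(H^{s+2\sigma}_p(\M,V),H^s_p(\M,V)\big).
$$
That is, $-w\sL^\sigma$ generates an analytic semigroup on $H^s_p$, and for all $f\in L_q(J,H^s_p)$ and $u_0\in(H^s_p,H^{s+2\sigma}_p)_{1-1/q,q}$ the problem \eqref{eq:main} has a unique solution
$$
u\in H^1_q(J,H^s_p)\cap L_q(J,H^{s+2\sigma}_p),
$$
which depends continuously on $(f,u_0)$. In particular, this holds if $w\in BC^r(\M)$, $\inf w>0$ and $0\le s<r$.
\end{theorem}

\begin{proof}
Choose $k\in\N$ with $2\sigma(k-1)\le s<2\sigma k$. Lemma~\ref{lem:iso}, applied with $\alpha=0,2\sigma,\dots,2\sigma(k-1)$, gives
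$$
(1+B)^{-k}\in\Lis(L_p,H^{2\sigma k}_p).
$$
The operator $S=\partial_tG$ commutes with $(1+B)^{-k}$ and is bounded on $L_p(J,L_p)$ by Proposition~\ref{prop:Lp}. Hence it is bounded on $L_p(J,H^{2\sigma k}_p)$. By Proposition~\ref{prop:spaces}~(i) and \cite[Theorem~1.18.4]{Tri}, for $s>0$ we have
$$
\big[L_p(J,L_p),L_p(J,H^{2\sigma k}_p)\big]_{s/(2\sigma k)}=L_p(J,H^s_p).
$$
So $S$ is bounded on $L_p(J,H^s_p)$.

Let $f\in L_p(J,H^s_p)$ and $u=Gf$. Then $u(t)=\int_0^tSf\,d\tau$, so $u\in H^1_p(J,H^s_p)$, and by Lemma~\ref{lem:iso}
$$
u=(1+B)^{-1}(u+f-\partial_tu)\in L_p(J,H^{s+2\sigma}_p).
$$
This solution is unique by Proposition~\ref{prop:Lp}. Lemma~\ref{lem:iso} also shows that $B$, with domain $H^{s+2\sigma}_p$, is closed in $H^s_p$. Theorem~\ref{thm:Dore} now gives the assertion for every $q$.

Finally, if $w\in BC^r(\M)$ and $\inf w>0$, then $1/w\in BC^r(\M)$ by the chain rule. So \eqref{eq:w} holds, and \eqref{eq:mult} holds for $s<r$ by Proposition~\ref{prop:spaces}~(ii).
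\end{proof}

\begin{remark}
As in \cite[Section~5]{RS}, the time interval is bounded, and this cannot be avoided. For scalar functions on a closed manifold, a right side $f=f(t)$ gives $u(t)=\int_0^tf\,d\tau$, which need not lie in $L_q(0,\infty)$ when $f$ does.
\end{remark}

\section{Applications}\label{sec:appl}

Let $X_0=H^s_p$ and $X_1=H^{s+2\sigma}_p$, let $U\subset X_{1/q,q}$ be open, and let $r>s$. Consider
\begin{equation}\label{eq:quasi}
\partial_tu+W(u)\sL^\sigma u=F(t,u),\qquad u(0)=u_0\in U,
\end{equation}
where $W:U\to BC^r(\M)$ and $F:[0,T_0]\times U\to X_0$ are locally Lipschitz. Suppose that $W(u_0)$ is real and $\inf W(u_0)>0$. The map $\cA(u)=W(u)\sL^\sigma$ is locally Lipschitz from $U$ to $\cL(X_1,X_0)$ by Propositions~\ref{prop:spaces} and~\ref{prop:frac}, and $\cA(u_0)\in\MR_q(X_1,X_0)$ by Theorem~\ref{thm:main}. These are the hypotheses of the theorem of Cl\'ement and Li \cite[Theorem~2.1]{CL}. It gives a $T\in(0,T_0]$ and a unique solution $u\in\mathbb{E}_q(J)$ of \eqref{eq:quasi}. On $\R^n$, the function $W(u_0)$ need not converge at infinity. The fractional porous medium and Kirchhoff equations are treated along these lines in \cite[Section~6]{RS}.

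\end{document}
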